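\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\AN}{\mathrm{AN}}
\newcommand{\fn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\vq}{\mathbf q}
\newcommand{\vr}{\mathbf r}
\newcommand{\vs}{\mathbf s}
\newcommand{\vt}{\mathbf t}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vzero}{\mathbf 0}
\newcommand{\val}{{\bm\alpha}}
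\newcommand{\vga}{{\bm\gamma}}
\newcommand{\vxi}{{\bm\xi}}
\newcommand{\vom}{{\bm\omega}}
\newcommand{\mA}{\mathbf A}
\newcommand{\mB}{\mathbf B}
\newcommand{\mD}{\mathbf D}
\newcommand{\mE}{\mathbf E}
\newcommand{\mG}{\mathbf G}
\newcommand{\mH}{\mathbf H}
\newcommand{\mI}{\mathbf I}
\newcommand{\mU}{\mathbf U}
\newcommand{\mV}{\mathbf V}

\title{A Short Proof for Super-Resolution MIMO Radar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiple input, multiple output (MIMO) radar locates targets by estimating angles, delays, and Doppler shifts from the echoes of known probing signals. A theorem of Heckel states that, for random probing signals and separated targets, a convex program finds these \emph{continuous} parameters exactly. The known proof compares a random dual certificate with a deterministic one, first on a grid and then everywhere, and it treats points near to and far from the targets separately. We give a short proof that needs none of these steps. It keeps the separation constants, covers sub-Gaussian signals, and loses one logarithmic factor instead of three: with $N_T$ transmit antennas and $L$ samples per receive antenna, $S\lesssim L/\log(N_TL/\delta)$ targets are recovered with probability $1-\delta$. The original statement puts no upper bound on $N_T$. We show that it needs the proviso $S\log N_T\lesssim L$, and with this proviso it follows from ours.
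\end{abstract}

\section{Introduction}

A MIMO radar sends probing signals from $N_T$ antennas and takes $L$ samples of the echo at each of $N_R$ antennas. Every target contributes to the echo through its angle, its delay, and its Doppler shift. The super-resolution MIMO radar problem is to find these parameters for all $S$ targets without assuming that they lie on a grid.

For targets on the natural coarse grid, recovery guarantees are provided by compressed sensing; see \cite{PR10} for a single antenna and \cite{DR17} for MIMO radar. Off the grid, Heckel \cite[Thm.~1]{Hec16} stated that atomic norm minimization recovers on the order of $\min(L,N_TN_R)/\log^3(L/\delta)$ separated targets with probability $1-\delta$. The proof is outlined there and carried out by Heckel and Soltanolkotabi \cite{HS18}, in both cases for $N_TN_R=L$. It follows the program developed in \cite{CF14,TBSR13,HMS16}. One first builds a deterministic dual certificate from the squared Fej\'er kernel and its derivatives, with separate estimates near to and far from the targets. One then shows that a random certificate and its first two derivatives are close to their deterministic counterparts on a fine grid, and finally extends this to all points. Kamjoo, Razavi, and Daei \cite{KRD20} have argued that the single-antenna analysis in \cite{HMS16} needs $L$ to be quadratic in $S$, and have proposed another bound for the random interpolation matrix. We use no result from any of these papers.

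In this work we prove the theorem from three observations.
\begin{enumerate}
\item If one interpolates with \emph{affine multiples} of the kernel $(\sin|\vs|/|\vs|)^6$, a single identity bounds the certificate at every point. The random error enters this identity in the same way as the tails of the other kernels. There are no near and far regions, no third derivatives, and no deterministic certificate to compare with.
\item The two norm bounds that we need on the measurement operators are preserved under multiplication by a contraction. Hence the variance in the matrix Khintchine inequality is controlled by the very quantity being estimated, and no special algebra of time-frequency shifts is needed.
\item The random error is band-limited, so one $L^p$ norm controls it and its derivatives everywhere. No grid is needed.
\end{enumerate}
The probabilistic tools taken from the literature are general ones: decoupling, symmetrization and contraction, Hoeffding's inequality, and the tail bound for matrix Gaussian series.

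Several ingredients have earlier sources. Kernel interpolation with vanishing gradient is due to Cand\`es and Fernandez-Granda \cite{CF14}, who also mention the option of a radial kernel. Passing the kernels through the measurement operator and averaging over the signs follows \cite{TBSR13,HMS16,Hec16}. An affine function times a non-negative kernel is the form of classical Hermite--Fej\'er interpolation, and powers of the sinc function serve as certificate kernels in \cite{DGMM21}. Decoupling and matrix Khintchine inequalities were applied to structured Gram matrices in \cite{Rau09,DR17}, and closing such an estimate with a quadratic inequality goes back to Rudelson \cite{Rud99}. The third observation is the classical Bernstein--Nikolskii inequality.

\paragraph{Outline:}
Sections~\ref{sec:model} and~\ref{sec:an} recall the model and the convex program. Section~\ref{sec:main} states the result and compares it with that of \cite{Hec16}, and Section~\ref{sec:grid} gives the version for a fine grid. The proof is in Section~\ref{sec:proof}. The appendices contain a standard decoupling inequality and the example showing that $N_T$ must be restricted.

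\section{Signal model and formal problem statement}\label{sec:model}

We use the sampled model of \cite{Hec16}. Let $L=2N+1$ and $M=N_TN_R$. Transmit antenna $j$ emits $\vx_j\in\C^L$, and receive antenna $r$ records
\begin{equation}\label{eq:model}
\vy_r=\sum_{k=1}^{S} b_k\sum_{j=0}^{N_T-1}e^{i2\pi(j+rN_T)\beta_k}\,\mathcal F_{\nu_k}\mathcal T_{\tau_k}\vx_j,
\qquad r=0,\dots,N_R-1 .
\end{equation}
The frequency shift $\mathcal F_\nu$ is a modulation, and the time shift $\mathcal T_\tau$ is a modulation in the discrete Fourier basis. Their product is the unitary matrix with entries
\begin{equation}\label{eq:shift}
[\mathcal F_\nu\mathcal T_\tau]_{\ell,\ell'}=\frac1L\sum_{m=-N}^N e^{i2\pi(\ell'-\ell)m/L}\,e^{i2\pi(m\tau+\ell\nu)},
\qquad \ell,\ell'=-N,\dots,N .
\end{equation}
The task is to determine the attenuation factors $b_k\in\C\setminus\{0\}$ and the locations $\vr_k=[\beta_k,\tau_k,\nu_k]$ from the $\vy_r$. Locations, and distances between their coordinates, are taken modulo $1$.

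We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $\|\cdot\|_F$ for the Frobenius norm.

\section{Recovery via atomic norm minimization}\label{sec:an}

For $\vr=[\beta,\tau,\nu]$, the atom $\vf(\vr)\in\C^{ML^2}$ has entries
\[
[\vf(\vr)]_{(v,m,\ell)}=e^{i2\pi(v\beta+m\tau+\ell\nu)},\qquad v=0,\dots,M-1,\quad m,\ell=-N,\dots,N .
\]
Stack the $\vy_r$ into a vector $\vy$. Then \eqref{eq:model} reads $\vy=\mA\vz$, where $\vz=\sum_k b_k\vf(\vr_k)$ and $\mA$ is the linear map
\[
[\mA\tilde\vz]_{(r,\ell)}=\frac1L\sum_{j,m,\ell'}[\vx_j]_{\ell'}\,e^{i2\pi(\ell'-\ell)m/L}\,[\tilde\vz]_{(j+rN_T,m,\ell)} .
\]
The atomic norm \cite{CRPW12} is $\|\tilde\vz\|_{\mathcal A}=\inf\{\sum_j|b_j'|\colon\tilde\vz=\sum_j b'_j\vf(\vr'_j)\}$, and the recovery program is
\[
\AN(\vy)\colon\quad \underset{\tilde\vz}{\text{minimize}}\ \|\tilde\vz\|_{\mathcal A}\quad\text{subject to}\quad \vy=\mA\tilde\vz .
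\]

\section{Main results for atomic norm minimization}\label{sec:main}

The entries of the $\vx_j$ are i.i.d.\ real or complex random variables with mean zero and variance $1/(N_TL)$. They are sub-Gaussian, that is, $\E\exp(N_TL|[\vx_j]_\ell|^2/\kappa^2)\le2$ for some $\kappa$. The positive constants $c$ and $C$ depend only on $\kappa$, so they are numerical constants for Gaussian signals. The value of $C$ may change from line to line.

\begin{theorem}\label{thm:main}
Let $L\ge10$ and $N_TN_R\ge10$. Suppose that the $\sign(b_k)$ have symmetric distributions on the complex unit circle and are independent of each other and of the probing signals. Let the $\vr_k$ be fixed locations such that, for all $k\ne k'$,
\begin{equation}\label{eq:sep}
|\beta_k-\beta_{k'}|\ge\frac{10}{N_TN_R-1}\quad\text{or}\quad
|\tau_k-\tau_{k'}|\ge\frac5N\quad\text{or}\quad
|\nu_k-\nu_{k'}|\ge\frac5N .
\end{equation}
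If $\delta\in(0,1)$ and
\begin{equation}\label{eq:S}
S\le c\,\frac{L}{\log(N_TL/\delta)},
\end{equation}
then $\vz$ is the unique minimizer of $\AN(\vy)$ with probability at least $1-\delta$.
\end{theorem}

Theorem~1 of \cite{Hec16} is the same statement with $L,N_TN_R\ge1024$ and with \eqref{eq:S} replaced by
\begin{equation}\label{eq:Sold}
S\le c'\min(L,N_TN_R)/\log^3(L/\delta).
\end{equation}
Take $c'=c/2$. Then \eqref{eq:Sold} implies \eqref{eq:S} whenever $S\log N_T\le c'L$. This proviso follows from \eqref{eq:Sold} itself if $N_T\le\exp(\log^3(L/\delta))$, whatever the value of $N_R$. In particular it holds in the case $N_TN_R=L$ treated in \cite{Hec16,HS18}. For larger $N_T$ the proviso is necessary up to the value of the constant, as the next result shows. It is proved in Appendix~\ref{app:nec} and is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:nec}
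Let the probing signals be Gaussian, and let $L\ge1024$, $N_T\ge L^5$, $S\le L$, and $S\log N_T>40L$. For every $N_R$ there are $S$ locations obeying \eqref{eq:sep} such that, with $|b_k|=1$ and signs as in Theorem~\ref{thm:main}, $\vz$ minimizes $\AN(\vy)$ with probability at most $1/L$.
\end{proposition}

If \eqref{eq:Sold} holds with $c'\le1$ and $S\log N_T>40L$, then $N_T\ge L^5$ and $S\le L$ are automatic. Thus the statement in \cite{Hec16}, read literally, is false for extremely large $N_T$. Up to the constant in the bound on $S$, Theorem~\ref{thm:main} contains it in the whole range where it can hold.

As in \cite{Hec16}, we prove Theorem~\ref{thm:main} by exhibiting a dual certificate. The following criterion is standard.

\begin{proposition}\label{prop:dual}
Suppose that the vectors $\mA\vf(\vr_k)$ are linearly independent, and that for some $\vq$ the function $\tilde Q(\vr)=(\mA\vf(\vr))^H\vq$ obeys
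\[
\tilde Q(\vr_k)=\sign(b_k)\ \text{ for all }k,\qquad |\tilde Q(\vr)|<1\ \text{ for }\vr\notin\{\vr_1,\dots,\vr_S\}.
\]
Then $\sum_kb_k\vf(\vr_k)$ is the only finite combination of atoms that $\mA$ maps to $\vy$ and whose coefficients have $\ell_1$-norm at most $\sum_k|b_k|$. In particular, $\vz$ is the unique minimizer of $\AN(\vy)$.
\end{proposition}

\begin{proof}
Let $\sum_jb_j'\vf(\vr_j')$ be such a combination, with distinct $\vr'_j$ and non-zero $b'_j$. Then
\[
\sum_j|b_j'|\le\sum_k|b_k|=\vy^H\vq\le\sum_j|b_j'|\,|\tilde Q(\vr_j')| .
\]
So every $\vr'_j$ is one of the $\vr_k$, and the coefficients agree by linear independence. The last claim follows because the infimum defining the atomic norm is attained, by compactness and Carath\'eodory's theorem.
\end{proof}

\section{Recovery on a fine grid}\label{sec:grid}

The first conclusion of Proposition~\ref{prop:dual} applies in particular to combinations supported on a grid. The certificate constructed below therefore also gives the counterpart of \cite[Thm.~2]{Hec16}.

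\begin{theorem}\label{thm:grid}
Under the hypotheses of Theorem~\ref{thm:main}, the following holds with probability at least $1-\delta$. For every finite grid $\Omega$ containing the $\vr_k$, however fine, the true coefficient vector is the unique minimizer of $\sum_{\vr\in\Omega}|\tilde b_{\vr}|$ subject to $\vy=\sum_{\vr\in\Omega}\tilde b_{\vr}\mA\vf(\vr)$.
\end{theorem}

\section{Proof}\label{sec:proof}

Throughout, $n=4S$. For a function $h$ on $\R^3$ and $d=0,1,2$, we write $|\nabla^dh|$ for the modulus of $h$, the Euclidean norm of its gradient, and the spectral norm of its Hessian, respectively.

\subsection{Rescaling}

We change variables to $\vs=\frac\pi6[M\beta,L\tau,L\nu]$. Functions of $\vr$ become functions on $\R^3$ that are periodic under the lattice $\Lambda=\frac\pi6(M\Z\times L\Z\times L\Z)$. Let $\vs_k$ correspond to $\vr_k$, and put $\Sigma=\{\vs_1,\dots,\vs_S\}+\Lambda$. By \eqref{eq:sep} and $M,L\ge10$, distinct points of $\Sigma$ are at distance at least $10\pi/6>5$. Let $d\mu=(6/\pi)^3d\vs$ on $\R^3/\Lambda$; this measure has total mass $ML^2$.

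Stack the vectors $\sqrt{N_TL}\,\vx_j$ into $\vx\in\C^{N_TL}$, whose entries have variance one. Let $\varphi(\vs)=e^{i2\pi\lfloor M/2\rfloor\beta}$, and define the $N_RL\times N_TL$ matrix
\[
\mU(\vs)=\frac{\overline{\varphi(\vs)}}{\sqrt{ML}}\,\big[e^{i2\pi(j+rN_T)\beta}\big]_{r,j}\otimes\mathcal F_\nu\mathcal T_\tau .
\]
The matrix in brackets has rank one and norm $\sqrt M$, so
\begin{equation}\label{eq:U}
\mA\vf(\vr)=\sqrt{N_R}\,\varphi(\vs)\,\mU(\vs)\vx,\qquad \|\mU(\vs)\|=L^{-1/2}.
\end{equation}

For $\iota=(v,m,\ell)$, the functions $e_\iota(\vs)=(ML^2)^{-1/2}\,\overline{\varphi(\vs)}\,[\vf(\vr)]_\iota$ are orthonormal in $L^2(\mu)$. By \eqref{eq:shift} we have $\mU(\vs)=\sum_\iota e_\iota(\vs)\mE_\iota$. Here $\mE_{(j+rN_T,m,\ell)}$ has the entry $L^{-1/2}e^{i2\pi(\ell'-\ell)m/L}$ in row $(r,\ell)$ and column $(j,\ell')$, for each $\ell'$, and zeros elsewhere. The $\mE_\iota$ form an orthonormal basis of the space of $N_RL\times N_TL$ matrices. Let $\mathcal P$ be the span of the $\overline{e_\iota}$. Then matrices $\mV$ and polynomials $P\in\mathcal P$ correspond bijectively through
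\begin{equation}\label{eq:iso}
P(\vs)=\tr(\mU(\vs)^H\mV),\qquad \mV=\int P\,\mU\,d\mu,\qquad \|\mV\|_F^2=\int|P|^2d\mu .
\end{equation}
Moreover,
\begin{equation}\label{eq:tight}
\int\mU\mU^Hd\mu=\sum_\iota\mE_\iota\mE_\iota^H=N_TL\,\mI .
\end{equation}
The space $\mathcal P$ is spanned by exponentials $e^{i\vom^T\vs}$ with $\vom\in[-6,6]^3$, and it contains all $\Lambda$-periodic ones with $\vom\in(-6,6)^3$. We use nothing else about the radar model.

\subsection{Interpolation}

Let $K(\vs)=(\sin|\vs|/|\vs|)^6$. Split $\val\in\C^n$ into $S$ blocks $(\eta_k,\vga_k)\in\C\times\C^3$, and set $(\eta_\vt,\vga_\vt)=(\eta_k,\vga_k)$ for $\vt\in\vs_k+\Lambda$. Define $P_\val$ and $P_1,\dots,P_n$ by
\begin{equation}\label{eq:P}
P_\val=\sum_{j=1}^n\alpha_jP_j=\sum_{\vt\in\Sigma}h_\vt,
\qquad h_\vt(\vs)=\big(\eta_\vt+\vga_\vt^T(\vs-\vt)\big)K(\vs-\vt).
\end{equation}
These functions lie in $\mathcal P$. Indeed, $\sin|\vs|/|\vs|$ is the average of $e^{i\vom^T\vs}$ over the unit sphere of $\R^3$. An affine multiple of $K$ therefore has spectrum in the ball $|\vom|\le6$. It is integrable, so its Fourier transform is continuous and vanishes for $|\vom|\ge6$. Hence its periodization belongs to $\mathcal P$.

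For a periodic function $Q$, let $JQ=(Q(\vs_k),\nabla Q(\vs_k))_{k=1}^S\in\C^n$. Define the $n\times n$ matrix $\bar\mD$ by $\bar\mD\val=JP_\val$.

\begin{lemma}\label{lem:det}
\emph{(i)} $\|\bar\mD-\mI\|\le1/6$.

\emph{(ii)} Let $Q=P_\val+R$, where $R\in\mathcal P$ obeys $|\nabla^dR|\le1/50$ everywhere for $d=0,1,2$. If $|Q|=1$ and $\nabla Q=\vzero$ on $\Sigma$, then $|Q|<1$ outside $\Sigma$.
\end{lemma}

\begin{proof}
\emph{The kernel.} Write $\rho=|\vs|$. For $\rho\le\pi$, the product formula for the sine gives $K\le e^{-\rho^2}$, and for $\rho\ge\pi$ we have $K\le\rho^{-6}$. In both cases $K\le1/(1+\rho^2)$, that is,
\begin{equation}\label{eq:K1}
0\le|\vs|^2K(\vs)\le1-K(\vs).
\end{equation}
The first two derivatives of $\sin^6$ are $6\sin^5\cos$ and $30\sin^4-36\sin^6$, which are bounded in modulus by $2$ and $6$. The radial derivatives of $K$ thus obey
\[
|K'|\le(2+6/\rho)\rho^{-6},\qquad |K''|\le(6+24/\rho+42/\rho^2)\rho^{-6}.
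\]
The Hessian has eigenvalues $K''$ and $K'/\rho$, so $|\nabla^dK|\le5^d\rho^{-6}$ for $\rho\ge2.5$ and $d\le2$.

\emph{The tails.} Put $\lambda_\vt=|\vs-\vt|/2.5$. If $\lambda_\vt\ge1$, the product rule and $2.5^6>244$ give
\begin{equation}\label{eq:term}
|\nabla^dh_\vt(\vs)|\le5^d\,\frac{|\eta_\vt|+(2.5\lambda_\vt+d/5)|\vga_\vt|}{(2.5\lambda_\vt)^6}
\le5^d\big(|\eta_\vt|+3|\vga_\vt|\big)\frac{\lambda_\vt^{-5}}{244}.
\end{equation}
The balls of radius $2.5$ around the points of $\Sigma$ are disjoint, so at most $(1+\lambda)^3$ points have $\lambda_\vt\le\lambda$. Hence, for every $\vs$,
\begin{equation}\label{eq:pack}
\sum_{\vt\colon\lambda_\vt\ge\lambda_0}\frac{\lambda_\vt^{-5}}{244}
\le\frac1{244}\int_{\lambda_0}^\infty5\lambda^{-6}(1+\lambda)^3d\lambda
\le\begin{cases}1/19,&\lambda_0=1,\\ 1/160,&\lambda_0=2,\end{cases}
\end{equation}
the two integrals being $49/4$ and $97/64$. In particular, \eqref{eq:P} can be differentiated twice term by term.

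\emph{Part (i).} Since $K(\vzero)=1$ and $\nabla K(\vzero)=\vzero$, the value and gradient of $h_\vt$ at $\vt$ are $(\eta_\vt,\vga_\vt)$. These terms contribute the identity matrix. By \eqref{eq:term} at $\vs=\vs_k$, the $4\times4$ block $(k,k')$ of $\bar\mD-\mI$ has norm at most
\[
(1+5)(1+3)\sum_{\vt\in\vs_{k'}+\Lambda,\ \vt\ne\vs_k}\frac{\lambda_\vt^{-5}}{244}.
\]
These bounds form a symmetric $S\times S$ matrix. Its row sums, and hence its norm, are at most $24/160<1/6$ by \eqref{eq:pack}.

\emph{Part (ii).} Fix a point of $\Sigma$, translate it to the origin, and let $u=Q(\vzero)$. Write $Q=h_\vzero+h$, where $h=R+\sum_{\vt\ne\vzero}h_\vt$ collects all other terms. The interpolation conditions say that
\begin{equation}\label{eq:coef}
\eta_\vzero=u-h(\vzero),\qquad \vga_\vzero=-\nabla h(\vzero).
\end{equation}
Let $\Gamma=\max_k(|\eta_k|+3|\vga_k|)$. Applying \eqref{eq:term}--\eqref{eq:coef} at a point where this maximum is attained gives $\Gamma\le1+16\Gamma/160+4/50$. So $\Gamma\le1.2$.

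Now let $\vs\notin\Sigma$, and take as origin a point of $\Sigma$ nearest to $\vs$. The origin is then a nearest point for the whole segment $[\vzero,\vs]$, which therefore stays at distance at least $2.5$ from the rest of $\Sigma$. On this segment, \eqref{eq:term} and \eqref{eq:pack} give $|\nabla^dh|\le5^d\cdot1.2/19+1/50$, so $|h|\le0.1$ and $|\nabla^2h|\le1.6$. Substituting \eqref{eq:coef} into $Q=h_\vzero+h$ yields the key identity
\begin{equation}\label{eq:key}
Q(\vs)=K(\vs)\,u+\big(1-K(\vs)\big)h(\vs)+K(\vs)\big(h(\vs)-h(\vzero)-\vs^T\nabla h(\vzero)\big).
\end{equation}
By Taylor's theorem the last bracket has modulus at most $0.8|\vs|^2$. With \eqref{eq:K1} we obtain
\[
|Q(\vs)|\le K(\vs)+0.9\big(1-K(\vs)\big)<1. \qedhere
\]
\end{proof}

\subsection{Concentration}

For a random scalar, vector, or matrix $Z$, let $\|Z\|_p$ be the $L^p$ norm of its modulus, Euclidean norm, or spectral norm. Let $\vg,\vg'\in\R^{N_TL}$ be independent standard Gaussian vectors. We use two standard inequalities.

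The first is Gaussian decoupling, whose derivation is recalled in Appendix~\ref{app:dec}. For fixed vectors or matrices $Z_{aa'}$ and $p\ge1$,
\begin{equation}\label{eq:dec}
\Big\|\sum_{a,a'}\big(\bar x_ax_{a'}-\E[\bar x_ax_{a'}]\big)Z_{aa'}\Big\|_p\le C\Big\|\sum_{a,a'}g'_ag_{a'}Z_{aa'}\Big\|_p .
\end{equation}
For the second, let $\mB_a\in\C^{n\times n}$ be fixed, and let $\sigma^2$ be the larger of $\|\sum_a\mB_a^H\mB_a\|$ and $\|\sum_a\mB_a\mB_a^H\|$. Then $\PR[\|\sum_ag'_a\mB_a\|\ge t]\le2ne^{-t^2/(2\sigma^2)}$ by \cite[Thm.~1.5]{Tro12}. Integrating gives the matrix Khintchine inequality
\begin{equation}\label{eq:nck}
\Big\|\sum_ag'_a\mB_a\Big\|_p\le C\sqrt p\,\sigma\qquad\text{for }p\ge\max(2,\log 2n).
\end{equation}

A \emph{family} is a list $\mathcal H=(\mH_1,\dots,\mH_n)$ of deterministic matrices of equal size with $N_TL$ columns. We set
\[
\mathcal H[\vx]=[\mH_1\vx,\dots,\mH_n\vx],\qquad
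\fn{\mathcal H}=\max\Big\{\sqrt L\max_j\|\mH_j\|,\ \max_{|\vv|=1}\Big\|\sum_jv_j\mH_j\Big\|_F\Big\}.
\]

\begin{lemma}\label{lem:conc}
Let $p\ge\max(2,\log2n)$ and $np\le L$.

\emph{(i)} For families $\mathcal G,\mathcal H$ of the same size, the matrix $\mD=\mathcal G[\vx]^H\mathcal H[\vx]$ obeys
\[
\|\mD-\E\mD\|_p\le C\sqrt{np/L}\;\fn{\mathcal G}\,\fn{\mathcal H}.
\]

\emph{(ii)} For a family $\mathcal H$ of square matrices,
\[
\big\|(\vx^H\mH_j\vx-\tr\mH_j)_{j=1}^n\big\|_p\le C\sqrt{n+p}\;\fn{\mathcal H}.
\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the supremum of $\|\mathcal H[\vg]\|_p$ over \emph{all} families with $\fn{\mathcal H}\le1$. It is finite, since $\|\mathcal H[\vg]\|\le\sqrt{n/L}\,|\vg|$ for each of them. By homogeneity, assume $\fn{\mathcal G},\fn{\mathcal H}\le1$.

The decoupled form of $\mD-\E\mD$ in \eqref{eq:dec} is $\sum_ag'_a\mB_a$, where $[\mB_a]_{j,j'}=[\mG_j^H\mH_{j'}\vg]_a$. For a unit vector $\vv$,
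\[
\sum_a|\mB_a\vv|^2=\sum_j\Big|\sum_{j'}v_{j'}\mG_j^H\mH_{j'}\vg\Big|^2,\qquad
\sum_a|\mB_a^T\vv|^2=\sum_{j'}\Big|\sum_{j}v_{j}\mG_j^H\mH_{j'}\vg\Big|^2 .
\]
Hence $\sigma^2\le\sum_{\mathcal K}\|\mathcal K[\vg]\|^2$, where $\mathcal K$ runs over the $n$ rows and the $n$ columns of the array $(\mG_j^H\mH_{j'})_{j,j'}$. Each $\mathcal K$ is a family with $\fn{\mathcal K}\le L^{-1/2}$, because the factor held fixed has spectral norm at most $L^{-1/2}$. The triangle inequality in $L^{p/2}$ gives $\|\sigma\|_p^2\le2n\Theta^2/L$. By \eqref{eq:dec}, and \eqref{eq:nck} applied conditionally on $\vg$,
\begin{equation}\label{eq:self}
\|\mD-\E\mD\|_p\le C\sqrt{np/L}\;\Theta .
\end{equation}
Apply this with $\vx$ standard Gaussian and $\mathcal G=\mathcal H$. In that case $\vv^H(\E\mD)\vv=\|\sum_jv_j\mH_j\|_F^2\le1$, so $\|\mathcal H[\vg]\|_p^2=\|\mD\|_{p/2}\le1+C\Theta$. Taking the supremum over $\mathcal H$ gives $\Theta^2\le1+C\Theta$. Thus $\Theta\le C$, and \eqref{eq:self} proves (i).

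The decoupled form of the vector in (ii) is $\mathcal H[\vg]^T\vg'$. Given $\vg$, it depends only on the projection of $\vg'$ onto a real subspace of dimension at most $2n$. This projection has $L^p$ norm at most $C\sqrt{n+p}$. Therefore $\|\mathcal H[\vg]^T\vg'\|_p\le C\sqrt{n+p}\,\Theta$, which proves (ii).
\end{proof}

We will apply the lemma to two families. The family $\mathcal U=(\mU_j)_{j=1}^n$ lists $\mU(\vs_k)$ and its three partial derivatives, for $k=1,\dots,S$. The family $\mathcal V=(\mV_j)_{j=1}^n$ consists of the matrices that correspond to $P_1,\dots,P_n$ under \eqref{eq:iso}.

\begin{lemma}\label{lem:band}
We have $\fn{\mathcal U}\le C$ and $\fn{\mathcal V}\le C$. Moreover, for $P\in\mathcal P$, $p\ge2$, and $d\le2$,
\begin{equation}\label{eq:nik}
\sup_\vs|\nabla^dP(\vs)|^p\le C^p\int|P|^pd\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $W(\vs)=\sum_{\vt\in\Lambda}(1+|\vs-\vt|)^{-5}$. Then $\int W\,d\mu\le C$, and \eqref{eq:pack} gives $\sum_kW(\vs-\vs_k)\le C$ for all $\vs$. In particular, $W\le C$.

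Fix a Schwartz function $\psi$ whose Fourier transform equals $1$ on $[-6,6]^3$. For each partial derivative $\partial$ of order $0$, $1$, or $2$, we have $\partial\mU=\mU*\partial\psi$ and $\partial P=P*\partial\psi$ on $\R^3$. The first identity and \eqref{eq:U} give $\|\mU_j\|\le CL^{-1/2}$. The second and H\"older's inequality give
\[
|\partial P(\vs)|^p\le C^p\int|P(\vs')|^p\,W(\vs'-\vs)\,d\mu(\vs').
\]
This proves \eqref{eq:nik}. Taking $p=2$ and summing over $\vs=\vs_1,\dots,\vs_S$ gives the Plancherel--P\'olya inequality $|JP|^2\le C\int|P|^2d\mu$. By \eqref{eq:iso}, it says that $\sum_j|\tr(\mU_j^H\mV)|^2\le C\|\mV\|_F^2$ for all $\mV$. By duality, $\|\sum_jv_j\mU_j\|_F\le C|\vv|$.

For $j$ in block $k$ we have $|P_j(\vs)|\le CW(\vs-\vs_k)$. So $\int|P_j|\,d\mu\le C$ and $\sum_j|P_j|\le C$. Now \eqref{eq:U} and \eqref{eq:iso} give $\|\mV_j\|\le CL^{-1/2}$, and the Cauchy--Schwarz inequality gives
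\[
\Big\|\sum_jv_j\mV_j\Big\|_F^2=\int\Big|\sum_jv_jP_j\Big|^2d\mu\le C\sum_j|v_j|^2\int|P_j|\,d\mu\le C|\vv|^2. \qedhere
\]
\end{proof}

\subsection{The dual certificate}

We can now prove Theorems~\ref{thm:main} and~\ref{thm:grid}. Set $p=\log(N_TL/\delta)$ and $\epsilon=\sqrt{np/L}$. By \eqref{eq:S}, $\epsilon\le2\sqrt c$. We take $c\le1/8$, so that the hypotheses of Lemma~\ref{lem:conc} hold. Let $u_k=\varphi(\vs_k)\sign(b_k)$ and $\vu=(u_k,\vzero)_{k=1}^S\in\C^n$. The $u_k$ are independent, centered, and of modulus one. For $\val\in\C^n$, put
\[
Q(\vs)=(\mU(\vs)\vx)^H\,\mathcal V[\vx]\val=P_\val(\vs)+R(\vs).
\]
By \eqref{eq:iso}, $R\in\mathcal P$ and
\[
R(\vs)=\vxi(\vs)^T\val,\qquad \xi_j(\vs)=\vx^H\mU(\vs)^H\mV_j\vx-\tr(\mU(\vs)^H\mV_j).
\]

\paragraph{Choice of the coefficients.}
We have $JQ=\mD\val$, where $\mD=\mathcal U[\vx]^H\mathcal V[\vx]$, and $\E\mD=\bar\mD$ by \eqref{eq:iso}. Let $\mathcal E$ be the event $\|\mD-\bar\mD\|\le1/3$, which depends only on $\vx$. By Lemmas~\ref{lem:conc}(i) and~\ref{lem:band} and Markov's inequality, $\mathcal E$ fails with probability at most $(C\epsilon)^p$. On $\mathcal E$, Lemma~\ref{lem:det}(i) gives $\|\mD^{-1}\|\le2$. We set $\val=\mD^{-1}\vu$ on $\mathcal E$, so that $JQ=\vu$, and $\val=\vzero$ otherwise.

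\paragraph{The random error is small.}
Fix $\vs$ and condition on $\vx$. Then $R(\vs)$ is a linear combination of the $u_k$ whose coefficient vector has norm at most $2|\vxi(\vs)|$. Its conditional $L^p$ norm is at most $C\sqrt p\,|\vxi(\vs)|$ by Hoeffding's inequality, and at most $\sqrt n\,|\vxi(\vs)|$ by the Cauchy--Schwarz inequality. Since $\min(n,p)(n+p)\le2np$, Lemma~\ref{lem:conc}(ii) yields
\[
\|R(\vs)\|_p\le C\sqrt{np}\;w(\vs),\qquad w(\vs)=\fn{(\mU(\vs)^H\mV_j)_{j=1}^n}.
\]
By \eqref{eq:U}, \eqref{eq:tight}, and $\fn{\mathcal V}\le C$,
\[
w\le CL^{-1/2},\qquad
\int w^2d\mu\le L\sum_j\int\|\mU^H\mV_j\|_F^2\,d\mu=N_TL^2\sum_j\|\mV_j\|_F^2\le CN_TL^3 .
\]
We now use \eqref{eq:nik}, Fubini's theorem, and $N_TL^4\le e^{4p}$ to obtain
\[
\E\max_{d\le2}\sup_\vs|\nabla^dR(\vs)|^p
\le(C\sqrt{np})^p\int w^{p-2}\,w^2\,d\mu
\le(C\epsilon)^pN_TL^4\le(Ce^4\epsilon)^p .
\]
By Markov's inequality, $R$ satisfies the bound required in Lemma~\ref{lem:det}(ii) except with probability $(C\epsilon)^p$.

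\paragraph{Conclusion.}
For small enough $c$, the two exceptional events have total probability at most $2e^{-p}\le\delta$. Outside them, $JQ=\vu$, and Lemma~\ref{lem:det}(ii) shows that $|Q|<1$ outside $\Sigma$. Take $\vq=N_R^{-1/2}\,\mathcal V[\vx]\val$. By \eqref{eq:U}, $\tilde Q(\vr)=\overline{\varphi(\vs)}Q(\vs)$, so $\tilde Q$ is a certificate as in Proposition~\ref{prop:dual}. Finally, $\mD$ is invertible, so $\mathcal U[\vx]$ has linearly independent columns. These include non-zero multiples of all the $\mA\vf(\vr_k)$. Proposition~\ref{prop:dual} now gives both theorems. \qed

\appendix

\section{Gaussian decoupling}\label{app:dec}

Inequality \eqref{eq:dec} is the usual reduction of sub-Gaussian quadratic forms to Gaussian ones; see, for example, \cite{ALM20}. We derive it from two textbook facts, in order to cover complex entries. Both facts hold for coefficients in any normed space and all $p\ge1$.
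\begin{enumerate}
\item[(a)] \emph{Decoupling} \cite[Thm.~3.1.1]{PG99}. If $\vx'$ is an independent copy of $\vx$, then
\[
\Big\|\sum_{a\ne a'}\bar x_ax_{a'}Z_{aa'}\Big\|_p\le C\Big\|\sum_{a\ne a'}\bar x'_ax_{a'}Z_{aa'}\Big\|_p .
\]
\item[(b)] \emph{Symmetrization and contraction} \cite[Lemmas 6.3 and 4.6]{LT91}. Let the real variables $X_a$ be independent and centered, and let the real variables $Y_a$ be independent and symmetric. If $C_0\ge1$ and $\PR[|X_a|>t]\le C_0\PR[C_0|Y_a|>t]$ for all $a$ and $t>0$, then $\|\sum_aX_aZ_a\|_p\le2C_0^2\|\sum_aY_aZ_a\|_p$.
\end{enumerate}
For the off-diagonal part of the left side of \eqref{eq:dec}, apply (a). Then apply (b) conditionally, to the real and imaginary parts of $\vx$ and afterwards to those of $\vx'$. This gives the bound $C\|\sum_{a\ne a'}g'_ag_{a'}Z_{aa'}\|_p$.

For the diagonal part, apply (b) with $X_a=|x_a|^2-1$ and $Y_a=g'_ag_a$. This is allowed because $X_a$ is sub-exponential and $\PR[|Y_a|>t]\ge\PR[|g_a|>\sqrt t]^2\ge e^{-2t}/C$. It gives the bound $C\|\sum_ag'_ag_aZ_{aa}\|_p$.

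This last sum is the conditional expectation of the full Gaussian sum, given the products $g'_ag_a$. So the diagonal and off-diagonal Gaussian sums have at most once and twice the $L^p$ norm of the full sum, and \eqref{eq:dec} follows.

\section{Proof of Proposition~\ref{prop:nec}}\label{app:nec}

The example rests on the fact that the convex hull of many Gaussian vectors contains a large ball \cite{Glu89}. We prove the simple version that we need.

Let $m=\lceil N_T/2\rceil-1$, so that $m\ge N_T^{4/5}\ge L^4$. For $l=1,\dots,m$, the vector $\mA\vf([l/N_T,0,0])$ consists of $N_R$ copies of
\[
\vh_l=\sum_{j=0}^{N_T-1}e^{i2\pi jl/N_T}\vx_j .
\]
The $\vh_l$ are jointly Gaussian. We have $\E\vh_l\vh_l^H=\mI/L$, $\E\vh_l\vh_{l'}^H=\vzero$ for $l\ne l'$, and $\E\vh_l\vh_{l'}^T=\vzero$ because $0<l+l'<N_T$. So they are i.i.d.\ $\mathcal{CN}(\vzero,\mI/L)$.

Place the targets at $\vr_k=[11k/N_T,0,0]$, $k=1,\dots,S$. These locations obey \eqref{eq:sep}. Define $\vu$ as in Section~\ref{sec:proof}, and apply Lemma~\ref{lem:det} with $R=0$ and $\val=\bar\mD^{-1}\vu$. The function $\overline\varphi P_\val$ has the form $\vf(\vr)^H\bar\vq$, is bounded by $1$ in modulus, and equals $\sign(b_k)$ at $\vr_k$. Hence $\|\vz\|_{\mathcal A}\ge\vz^H\bar\vq=S$. It remains to find a feasible point of smaller norm.

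Let $t^2=(\log m)/(2L)$. Fix a $(24L)^{-1/2}$-net of the unit sphere of $\C^L$ with at most $(1+2\sqrt{24L})^{2L}\le L^{2L}$ points. Consider three events.
\begin{enumerate}
\item The vector $\vy_0=\sum_kb_k\vh_{11k}$ obeys $|\vy_0|\le2\sqrt S$. Since $|\vy_0|^2/S$ has mean $1$ and variance $1/L$, this fails with probability at most $1/(9L)$.
\item For all $l$, $|\vh_l|^2\le3\log m=6Lt^2$. By a union bound over all entries, this fails with probability at most $Lm^{-2}$.
\item For every $\vv$ in the net, $\max_l|\vv^H\vh_l|\ge t$. Since $\PR[|\vv^H\vh_l|\ge t]=m^{-1/2}$, this fails with probability at most $L^{2L}e^{-\sqrt m}\le L^{2L}e^{-L^2}$.
\end{enumerate}
All three hold with probability at least $1-1/L$. In that case $\max_l|\vv^H\vh_l|\ge t/2$ for every unit vector $\vv$. By the separating hyperplane theorem, the absolutely convex hull of the $\vh_l$ contains the ball of radius $t/2$. Thus $\vy_0=\sum_lb'_l\vh_l$ with $\sum_l|b'_l|\le4\sqrt S/t$. This is less than $S$, because $St^2\ge\frac{2}{5L}S\log N_T>16$. The point $\sum_lb'_l\vf([l/N_T,0,0])$ is therefore feasible and has smaller atomic norm than $\vz$. \qed

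\end{document}
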